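\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Tropical lifts and minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin and Yu showed that every lift of the tropical polytope of a monomial ideal to the Puiseux series field supports a cellular resolution of the ideal. We prove a converse in three variables, and deduce that in this case some lift always gives the minimal resolution. For ideals with $N$ generators in four variables, we show that the smallest lift is larger than the minimal resolution by a factor of $O(\log^2 N)$, and that this order is attained. From five variables on, the factor can be a power of $N$.
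\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the family of resolutions which Develin and Yu~\cite{DY} attached to a monomial ideal by lifting its tropical polytope. They asked what this family looks like and how a small member of it can be chosen. We describe the family completely in three variables, and we study how close its smallest member comes to the minimal resolution in any number of variables.

Let $K$ be the real closed field of real Puiseux series in an infinitely large parameter $t$. Let $K^+$ be its set of positive elements, and let $\deg$ denote the leading exponent. The map $\deg$ takes polytopes in $(K^+)^n$ to tropical polytopes. Let $I\subset\kk[x_1,\dots,x_n]$ be a nonzero monomial ideal, and let $V$ be the set of exponent vectors of its minimal generators. A \textit{lift} of $I$ is a choice, for each $a\in V$, of a point $\overline a\in(K^+)^n$ with $\deg\overline a=a$. It determines the polyhedron
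\[
\overline P^+=\conv\{\overline a: a\in V\}+K_{\ge0}^n .
\]
The main theorem of~\cite{DY}, Theorem 3.2 there, says that the bounded faces of $\overline P^+$ support a free resolution of $I$. The lift $\overline a=(t^{a_1},\dots,t^{a_n})$ gives the hull complex of Bayer and Sturmfels~\cite{BS}.

Write $\beta_i(I)$ for the Betti numbers of $I$ and $\beta(I)$ for their sum. Write $\lambda(I)$ for the smallest number of nonempty bounded faces of a lift. Then $\lambda(I)\ge\beta(I)$, with equality exactly when some lift gives the minimal resolution. Let $\rho_n(N)$ be the largest value of $\lambda(I)/\beta(I)$ among ideals in $n$ variables with at most $N$ generators. We prove, over every field $\kk$ and for fixed $n$, that
\[
\rho_n(N)=1\quad(n\le3),\qquad
\rho_4(N)=\Theta(\log^2N),\qquad
\rho_n(N)=\Omega\big(N^{\lfloor n/5\rfloor/2}\big)\quad(n\ge5).
\]
The Upper Bound Theorem gives $\rho_n(N)=O(N^{\lfloor n/2\rfloor-1})$. So for $n\geq 5$ the growth is polynomial with an exponent of order $n$; we do not determine this exponent. The case $n=3$ follows from a converse to the theorem of Develin and Yu: every planar map which resolves $I$, suitably completed to a triangle, comes from a lift.

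The hull complex is minimal for generic ideals~\cite{BPS,BS}. Miller~\cite{Mi} proved that every trivariate ideal is minimally resolved by a planar map. Steinitz's theorem relates such maps to $3$-polytopes (see Felsner and Kappes~\cite{FK}), but it gives no control over the degrees of the coordinates, and this control is what a lift requires. In six variables minimal lifts need not exist, since Betti numbers can depend on the characteristic. Lifts have been studied further by Allamigeon and Katz~\cite{AK} and by Loho and Smith~\cite{LS}. We know of no earlier general upper bound on $\lambda(I)/\beta(I)$ better than the one from the Upper Bound Theorem, and of no earlier example in which this ratio is unbounded for fixed $n$.

Section~\ref{sec:lifts} collects what we need about lifts. Sections~\ref{sec:three}, \ref{sec:four} and~\ref{sec:five} treat three, four, and five or more variables. We give a small example in Section~\ref{sec:ex} and open problems in Section~\ref{sec:future}.

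\section{Lifts over the Puiseux series field}\label{sec:lifts}

We identify monomials with their exponent vectors, ordered coordinatewise. The least common multiple is written $a\vee b$, and $|a|$ is the sum of the coordinates of $a$. Translating $V$ only rescales the lifts, so we allow negative exponents when convenient. By Tarski's transfer principle, the theorems on real polytopes and plane drawings quoted below also hold over $K$.

Let $X$ be a regular cell complex with vertex set $V$. Each cell is labeled by the least common multiple of its vertices, and $X_{\le b}$ is the subcomplex of cells with label at most $b$. We use three known facts.

\begin{prop}[\cite{BS,BPS}]\label{known}\leavevmode
\begin{enumerate}
\item $X$ supports a free resolution of $I$ if and only if every $X_{\le b}$ is empty or acyclic. The resolution is minimal if and only if no cell has the same label as one of its facets.
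\item If a hyperplane contains no vertex of a polytope, then the faces lying on a given side of it form an empty or contractible complex.
\item Call two generators a \emph{Scarf pair} if no third generator divides their least common multiple. The number of Scarf pairs is at most $\beta_1(I)$. If no two generators agree in any coordinate, then the hull complex is a minimal resolution and its edges are the Scarf pairs.
\end{enumerate}
\end{prop}

For a pair of generators $g,h$, say that $g$ \textit{wins} the coordinate $k$ if $g_k>h_k$. Call the pair \textit{redundant} if some generator $e\le g\vee h$ is strictly below $g\vee h$ in a coordinate won by $g$ and also in a coordinate won by $h$. In that case $e\vee g$ and $e\vee h$ properly divide $g\vee h$, so the syzygy between $g$ and $h$ is a combination of syzygies of lower degree. Hence \textit{$\beta_1(I)$ is at most the number of irredundant pairs}. This is Buchberger's criterion.

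The bounded faces of $\overline P^+$ are the faces which minimize a linear functional with positive coefficients. The next lemma will produce such faces in an arbitrary lift.

\begin{lem}\label{face}
Let $\sigma\subset V$ and $c\in\QQ^n$. Suppose there are distinct indices $k(g)$, for $g\in\sigma$, such that $g_k=c_k$ for $k=k(g)$ and $g_k<c_k$ for all other $k$. Then for every lift there is a functional $f\in(K^+)^n$ with $\deg f=-c$ such that $f(\overline g)=1$ for $g\in\sigma$, and $f(\overline a)>1$ for all $a\in V$ with $a\not\le c$.
\end{lem}

\begin{proof}
Write $f_k=\theta_kt^{-c_k}$, and put $\theta_k=1$ unless $k$ is one of the $k(g)$. The conditions $f(\overline g)=1$ form a square linear system in the remaining $\theta_k$. Up to terms of negative degree, its matrix is diagonal with positive real diagonal entries, and its right-hand sides are $1$. So it has a solution, which is positive and of degree $0$. If $a\not\le c$, then $f(\overline a)$ is a sum of positive terms, one of which has positive degree.
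\end{proof}

Thus, to show that $\sigma$ is the vertex set of a bounded face, it remains only to check $f(\overline a)>1$ for the generators $a\le c$ outside $\sigma$.

\section{Resolutions in three variables}\label{sec:three}

In one or two variables every lift is a point or a path, and is minimal. Let $n=3$. After a translation, we may choose an integer $D$ with $V\subset[1,D-1]^3$. The set $\widehat V=V\cup\{De_1,De_2,De_3\}$ is an antichain, and it generates an Artinian ideal $\widehat I$.

Given a lift, the vectors $(\overline a,1)$ and $(e_k,0)$ in $K^4$ span the cone over a $3$-polytope, in which the $(e_k,0)$ are the vertices of a triangular facet. Give $(e_k,0)$ the label $De_k$, and draw the graph of the polytope in the plane with this triangle outside. We call the result the \textit{map of the lift}. The bounded faces of $\overline P^+$ are the cells of the map which contain no outer vertex.

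\begin{defn}
A \emph{resolving map} for $I$ is a simple $2$-connected plane graph on the vertex set $\widehat V$, with outer triangle $De_1,De_2,De_3$, whose vertices, edges and inner faces support a free resolution of $\widehat I$.
\end{defn}

In a resolving map, write $a\to_kb$ if $a$ and $b$ are adjacent, $b_k>a_k$, and $b_l\le a_l$ for both $l\ne k$. These arrows play the role of the three trees of Schnyder~\cite{Sch}, as they do in~\cite{Mi}.

\begin{lem}\label{arrows}
In a resolving map, for each $a\in V$ and each $k$ there is an arrow $a\to_kb$, and every such $b$ lies in $V\cup\{De_k\}$. The graph is $3$-connected.
\end{lem}

\begin{proof}
Let $X$ be the cell complex of the map. The subcomplex $X_{\le a+De_k}$ is connected and contains $a$ and $De_k$, so it contains a neighbor $b$ of $a$. Since $b\not\le a$, we have $a\to_kb$. An arrow $a\to_kDe_l$ with $l\neq k$ is impossible because $a_l<D$.

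Following $k$-arrows from $a$ therefore leads to $De_k$. Every vertex after $a$ on this path exceeds $a$ in coordinate $k$ and in no other. So the three paths from $a$ meet only in $a$. After two vertices are deleted, every remaining vertex is still connected to a remaining outer vertex, and the remaining outer vertices are adjacent to each other.
\end{proof}

We use the method of Tutte and Maxwell, in a homogeneous form similar to that of Lov\'asz~\cite{Lo}. Tutte's theorem~\cite{Tu}, in the weighted version of~\cite[Section 12.2]{RG}, says the following. Take a $3$-connected plane graph with a triangular outer face, and put positive weights on its inner edges. Place the outer vertices at the corners of a triangle, and each inner vertex at the weighted average of its neighbors. Then the straight-line drawing is an embedding with the given faces, and these faces are strictly convex polygons. Our contribution is a choice of weights for which all the degrees come out correctly.

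\begin{thm}\label{converse}
The maps of the lifts of a trivariate monomial ideal $I$ are exactly the resolving maps for $I$. Each of them is the map of a lift with coordinates in $\QQ(t)$.
\end{thm}

\begin{proof}
That the map $X$ of a lift is resolving follows as in~\cite{BS,DY}. Let $b\in\NN^3$ and $T=\{k:b_k\ge D\}$. If $|T|=3$, then $X_{\le b}$ is the disk $X$. Otherwise the functional
\[
(x,x_0)\longmapsto\sum_{k\notin T}t^{-b_k}x_k-t^{-D}\sum_{k\in T}x_k-t^{1/2}x_0
\]
is negative on the vertices with label at most $b$ and positive on the others, which include an outer vertex. Proposition~\ref{known}(2) applies.

Conversely, let $X$ be a resolving map. Give each inner edge $ab$ the weight
\[
\omega_{ab}=t^{-|a\vee b|}.
\]

\textit{Step 1: the vertices.} Put $p_{De_k}=t^De_k$, and consider the equations
\begin{equation}\label{equil}
t^{-|a|}\,p_a=\sum_{b\text{ adjacent to }a}\omega_{ab}\,p_b\qquad(a\in V)
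\end{equation}
for vectors $p_a\in K^3$. Fix $k$, and write the $k$th coordinate of $p_a$ as $t^{a_k}q_a$. The equations become $q_a=\sum_bt^{\gamma(a,b)}q_b$, where
\[
\gamma(a,b)=(b_k-a_k)-\sum_{l=1}^3\max(b_l-a_l,0)\le0,
\]
with equality exactly when $a\to_kb$. Setting $t^{-1}=0$ leaves the system $q_a=\sum_{a\to_kb}q_b$ with $q_{De_k}=1$. This system is unitriangular when $V$ is sorted by the $k$th coordinate. Its solution counts the paths of $k$-arrows from $a$ to $De_k$, and so it is positive by Lemma~\ref{arrows}. Therefore \eqref{equil} has a unique solution, which lies in $\QQ(t)$ and satisfies $p_a\in(K^+)^3$ and $\deg p_a=a$ for all $a\in V$.

\textit{Step 2: a concave function.} By \eqref{equil}, the points $p_a/|p_a|$ satisfy the hypothesis of Tutte's theorem for the weights $\omega_{ab}|p_a||p_b|$. So the cones spanned by the inner faces subdivide $K^3_{\ge0}$ in the pattern of $X$.

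Let $ab$ be an inner edge with faces $F$ and $F'$, named so that $\det(p_a,p_b,\cdot)$ is negative inside the cone of $F$. We want linear functionals $f_F\in K^3$ with
\begin{equation}\label{jump}
f_F-f_{F'}=\omega_{ab}\;p_a\times p_b .
\end{equation}
The sum of these differences around an inner vertex $a$ is $\pm\, t^{-|a|}p_a\times p_a=0$, by \eqref{equil}. So the $f_F$ exist, and are unique up to adding a common functional.

Let $\varphi$ be the function equal to $f_F$ on the cone of $F$. By \eqref{jump} it is continuous and has a strictly concave fold along every inner edge. Hence $\varphi=\min_Ff_F$, and its domains of linearity are exactly the cones of the faces. Choose the common functional so that $\varphi(e_k)=0$ for all $k$. Then $f_{F,k}=f_F(e_k)\ge0$ for all $F$ and $k$.

\textit{Step 3: $\deg\varphi(p_a)\le0$ for $a\in V$.} Since $\deg p_b\le b$ for every vertex $b$, equation \eqref{jump} gives
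\begin{equation}\label{jumpdeg}
\deg(f_{F,k}-f_{F',k})\le-(a\vee b)_k
\end{equation}
across every inner edge $ab$. Let $F$ be an inner face with label $c$. We claim that $\deg f_{F,k}\le-c_k$. By symmetry take $k=1$, and note that $c_1\ge1$.

Let $\mathcal F$ be the set of inner faces which can be reached from $F$ by crossing inner edges whose labels have first coordinate at least $c_1$. Suppose that no face in $\mathcal F$ contains $De_1$. Then the boundary of the sum of the coherently oriented faces in $\mathcal F$ is a cycle in $Y=X_{\le(c_1-1,D,D)}$. As $Y$ is acyclic, this cycle bounds a $2$-chain in $Y$. The boundary map is injective on the $2$-chains of the disk $X$, so $F$ lies in $Y$, which is false. Thus some $F'\in\mathcal F$ contains $De_1$, and has $f_{F',1}=0$. Summing \eqref{jumpdeg} along a path from $F$ to $F'$ proves the claim.

If $F$ contains $a$, we conclude that $\deg\varphi(p_a)\le\max_k(a_k-c_k)\le0$.

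\textit{Step 4: $\deg\varphi(p_a)\ge0$ for $a\in V$.} Choose an arrow $a\to_3b$, and let $F,F'$ be the faces along it. The first coordinate of $p_a\times p_b$ is $p_{a,2}p_{b,3}-p_{a,3}p_{b,2}$. Its first term has degree $a_2+b_3$, and its second term has smaller degree. Since $|a\vee b|=a_1+a_2+b_3$, we get $\deg(f_{F,1}-f_{F',1})=-a_1$. So one of the two faces, say $F$, has $\deg f_{F,1}\ge-a_1$. All terms of $\varphi(p_a)=f_F(p_a)$ are nonnegative, so $\varphi(p_a)$ is positive and has degree at least $0$.

By Steps 1, 3 and 4, the points $\overline a=p_a/\varphi(p_a)$ form a lift of $I$. The cone $\{(x,x_0):x\ge0,\ 0\le x_0\le\varphi(x)\}$ has extreme rays $(\overline a,1)$ and $(e_k,0)$. Its facets are $x_0=0$ and the graphs of the $f_F$ over the cones of the inner faces. So the map of this lift is $X$.
\end{proof}

The existence of a minimal planar map is Miller's theorem~\cite{Mi}. We include the short reduction, to obtain it in the form that we need.

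\begin{cor}\label{minimal}
Every monomial ideal in three variables has a lift over $\QQ(t)$ whose bounded faces support its minimal free resolution.
\end{cor}

\begin{proof}
Take a resolving map $X$ with as few edges as possible. Suppose that an inner edge $e$, lying in the faces $F$ and $F'$, has the same label as $F$. Delete $e$. The graph remains $2$-connected by Lemma~\ref{arrows}, and the merged face has the label of $F'$.

If $X_{\le b}$ contains $F'$, then its underlying space does not change. If it contains $e$ but not $F'$, then it undergoes the elementary collapse of $e$ and $F$. Otherwise it is unaffected. So the new map is resolving, a contradiction.

No edge has the same label as one of its endpoints, since $\widehat V$ is an antichain. By Proposition~\ref{known}(1), a lift with map $X$ gives a minimal resolution of $I$.
\end{proof}

A simple plane graph with $N$ vertices has at most $3N$ edges and $2N$ inner faces. So we also have the familiar bound
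\begin{equation}\label{planar}
\beta(J)\le6\beta_0(J)\qquad\text{for every trivariate monomial ideal }J.
\end{equation}

\section{Resolutions in four variables}\label{sec:four}

\subsection{A random lift}

Let $I_j\subset\kk[x_1,\dots,x_{n-1}]$ be the ideal obtained by setting $x_n=1$ in the generators with last exponent at most $j$. As $x_n$ is a nonzerodivisor on $I$ and $I/x_nI=\bigoplus_jI_j/I_{j-1}$, we have
\begin{equation}\label{layers}
\beta_i(I)=\sum_j\beta_i(I_j/I_{j-1}).
\end{equation}
In four variables each layer is controlled by \eqref{planar}. Half-integer exponents in the next lemma are understood by rescaling a variable.

\begin{lem}\label{split}
Let $I$ be a monomial ideal in four variables.
\begin{enumerate}
\item $\beta(I)\le6(\beta_0(I)+\beta_1(I))$.
\item If $I'$ is obtained by lowering any set of the exponents of the minimal generators by $1/2$, then $\beta(I')\le18^4\beta(I)$.
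\end{enumerate}
\end{lem}

\begin{proof}
Let $B_j\subset I_j$ be the ideal coming from the generators with last exponent exactly $j$, and put $A_j=B_j\cap I_{j-1}$. Then $I_j/I_{j-1}=B_j/A_j$. No minimal generator of $B_j$ lies in $A_j$, so the long exact sequence for $\Tor$ gives $\beta_0(B_j)=\beta_0(B_j/A_j)$ and $\beta_0(A_j)\le\beta_1(B_j/A_j)$. With $s_j=\beta_0(A_j)+\beta_0(B_j)$, equation \eqref{layers} yields
\[
\sum_js_j\le\beta_0(I)+\beta_1(I).
\]
Also $\beta(B_j/A_j)\le\beta(A_j)+\beta(B_j)\le6s_j$ by \eqref{planar}. This proves (1).

For (2), suppose first that only last exponents are lowered. Let $C_j$ be generated by $A_j$ and the generators of $B_j$ which are lowered, so that $\beta_0(C_j)\le s_j$. The layer $B_j/A_j$ is replaced by the two layers $C_j/A_j$ and $B_j/C_j$. Their total Betti numbers add up to at most $\beta(A_j)+2\beta(C_j)+\beta(B_j)\le18s_j$. So $\beta(I')\le18\beta(I)$. Lowering preserves strict inequalities between exponents, so the generators remain minimal, and we can treat the four coordinates in turn.
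\end{proof}

We now break all ties by a single random order. This is a generic deformation in the sense of~\cite{BPS}, and we analyze it with the sampling technique of Clarkson and Shor~\cite{CS}.

\begin{thm}\label{upper}
Let $I$ have $N\ge2$ generators in four variables, and let $\pi:V\to\{1,\dots,N\}$ be a uniformly random bijection. For a sufficiently large real number $T$, the lift $\overline a=T^{\pi(a)}(t^{a_1},\dots,t^{a_4})$ has $O(\beta(I)\log^2N)$ bounded faces in expectation.
\end{thm}

\begin{proof}
The faces are determined by the signs of the maximal minors of the vectors $(\overline a,1)$ and $(e_k,0)$. These minors are polynomials in $t$ and $T$. For large $T$, their signs are the signs obtained by substituting $(t^H,t)$ for $(t,T)$, where $H>N$ is a large integer. So the bounded faces form the hull complex of the ideal $I_\pi$ with generators $Ha+\pi(a)(1,1,1,1)$. By Proposition~\ref{known}(3) and Lemma~\ref{split}(1), it is enough to bound the expected number of Scarf pairs of $I_\pi$.

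For an ordered pair $(g,h)$ of distinct generators of $I$, let $b=g\vee h$, let $G$ be the set of coordinates won by $g$, and put
\[
U=\{a\in V:a\le b\},\qquad U'=\{a\in U:a_k<b_k\text{ for all }k\in G\}.
\]
Then $g\in U\setminus U'$ and $h\in U'$. Call $(g,h)$ \textit{exposed} if no generator is strictly below $b$ in all four coordinates.

Suppose that $\pi(g)<\pi(h)$. The $k$th exponent of the least common multiple in $I_\pi$ is then $Hb_k+\pi(g)$ for $k\in G$, and $Hb_k+\pi(h)$ otherwise. So if the pair is a Scarf pair of $I_\pi$, then it is exposed, $g$ is the first element of $U$, and $h$ is the first element of $U'$. The expected number of Scarf pairs is therefore at most
\begin{equation}\label{sum}
\sum_{(g,h)\text{ exposed}}\frac1{|U|\,|U'|}.
\end{equation}

Sort the exposed pairs into classes according to $G$ and the integers $i,j\geq 1$ with $2^{i-1}\le|U|<2^i$ and $2^{j-1}\le|U'|<2^j$. There are $O(\log^2N)$ classes. We show that each contributes $O(\beta(I))$ to \eqref{sum}.

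Fix a class. Choose independent random subsets $R,R'\subset V$, including each generator independently with probability $2^{-i}$ and $2^{-j}$ respectively. Form $I'$ by lowering by $1/2$ all coordinates of the elements of $R$, and the coordinates outside $G$ of the elements of $R'\setminus R$. For a pair in the class, the event that $R\cap U=\{g\}$ and $R'\cap U'=\{h\}$ has probability at least
\[
2^{-i}(1-2^{-i})^{2^i}\cdot2^{-j}(1-2^{-j})^{2^j}\ \ge\ \frac{2^{-i-j}}{16}\ \ge\ \frac1{64\,|U|\,|U'|}.
\]

When this event occurs, the least common multiple of $g$ and $h$ in $I'$ is $b-\frac12(1,1,1,1)$. A generator which divides it comes from some $a\in U$ that was lowered in every coordinate where it equals $b$. There is such a coordinate because the pair is exposed. So $a\in R\cap U$ or $a\in R'\cap U'$, and hence $g,h$ is a Scarf pair of $I'$. By Lemma~\ref{split}(2), the ideal $I'$ always has at most $18^4\beta(I)$ Scarf pairs. Taking expectations, the class contributes at most $64\cdot18^4\beta(I)$.
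\end{proof}

\subsection{Ideals without small lifts}

We now show that no lift, generic or not, can improve on the order in Theorem~\ref{upper}. The generators of our ideal come in chains whose members agree in one coordinate. A lift imposes a binary search tree on each chain, and it has many edges unless these trees are shallow.

Let $m$ be large, and put $M=m^3$ and $L=100M$. For $1\le p\le m$ write $p^*=m+1-p$. Define
\[
d(u,s)=(-Lu,\ Lu,\ L^3s,\ -L^3s).
\]
Let $I$ be generated by the $d(u,s)$ with $u,s\in\{\frac32,\frac52,\dots,M-\frac12\}$, together with
\begin{align*}
a(u,s,p)&=d(u,s)+\big(-2s,\ \ 2(s-mp^*)-1,\ \ -L^2(u+mp),\ \ L^2u+Lp\big),\\
b(u,s,p)&=d(u,s)+\big(-2(s+mp^*)-1,\ \ 2s,\ \ -L^2u+Lp,\ \ L^2(u-mp)\big)
\end{align*}
for $u,s\in\{1,\dots,M\}$ and $p\in\{1,\dots,m\}$. We say that a generator has \textit{type} $a$, $b$ or $d$, and that it lies in \textit{row} $u$ and \textit{column} $s$. The sets $a(u,s,\cdot)$ and $b(u,s,\cdot)$ are the \textit{chains}. Swapping coordinates $1$ with $2$ and $3$ with $4$, and negating $u$ and $s$, interchanges the formulas for $a$ and $b$. This is the symmetry we appeal to below.

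The terms added to $d(u,s)$ have absolute value at most $L/20$ in the first two coordinates and at most $L^3/20$ in the last two. So generators in different rows compare in the first two coordinates as the corresponding $d(u,s)$ do. The same holds for different columns and the last two coordinates. Along a chain $a(u,s,\cdot)$, the first coordinate is constant, the second and fourth increase, and the third decreases. Finally, $a(u,s,p)$ wins the first coordinate against $b(u,s,q)$ and loses the second. Thus all the listed generators are minimal, and there are at most $3m^7$ of them.

\begin{lem}\label{fewbetti}
$\beta(I)=O(M^2m^2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{split}(1) it suffices to count irredundant pairs $g,h$. There are $O(M^2m^2)$ pairs whose rows and columns both differ by at most $1$. Consider any other pair.

Suppose $g$ has type $d$. Move it one step towards $h$, changing its row if the rows differ by more than $1$ and its column otherwise. The resulting generator shows that the pair is redundant. So assume that neither $g$ nor $h$ has type $d$. If they differ in both row and column, then a generator of type $d$ strictly between them shows that the pair is redundant. Two cases remain.

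\textit{Same row $u$, with $g$ in column $s$ and $h$ in column $s+j$, where $j\ge2$.} Here $h$ wins coordinate $3$ and $g$ wins coordinate $4$. Moving $g$ to column $s+1$ adds $(-2,2)$ to its first two coordinates and puts it strictly below $g\vee h$ in the last two. So an irredundant pair has $h_2<g_2+2$, and by symmetry $g_1<h_1+2$.

The first inequality fails if $h$ has type $b$, and the second fails if $g$ has type $a$. So $g=b(u,s,q)$ and $h=a(u,s+j,p)$, and the inequalities say that $mp^*\ge j-1$ and $mq^*\ge j-1$. If $m(p^*-1)\ge j$, then $a(u,s+j,p+1)$ makes the pair redundant. Hence $j-1\le mp^*<j+m$, and by symmetry the same holds for $q$. This leaves $O(m^2)$ triples $(j,p,q)$ for each $(u,s)$.

\textit{Same column $s$, with $g$ in row $u$ and $h$ in row $u+j$, where $j\ge2$.} Here $g$ wins coordinate $1$ and $h$ wins coordinate $2$. Moving $g$ to row $u+1$ adds $(-L^2,L^2)$ to its last two coordinates and puts it strictly below $g\vee h$ in the first two. So an irredundant pair has $h_4<g_4+L^2$, and by symmetry $g_3<h_3+L^2$.

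The first inequality fails if $h$ has type $a$, and the second fails if $g$ has type $b$. So $g=a(u,s,p)$ and $h=b(u+j,s,q)$, with $mp\ge j-1$ and $mq\ge j-1$. At most $2m^2$ triples $(j,p,q)$ have equality in one of these. For the others, $g$ also wins coordinate $4$, and $a(u,s,p-1)$ makes the pair redundant if $m(p-1)\ge j$. So $p=\lceil j/m\rceil$, and by symmetry $q=\lceil j/m\rceil$. Again there are $O(m^2)$ triples.
\end{proof}

Now fix an arbitrary lift, and put $\eta=t^{-L/10}$. Order each chain of type $a$ by increasing value of $t^{-g_1}\overline g_1+p\eta$, where $g=a(u,s,p)$. Order each chain of type $b$ by increasing value of $t^{-g_2}\overline g_2+p\eta$, where $g=b(u,s,p)$. Ties are broken arbitrarily. In a given chain, call $p$ an \textit{ancestor} of $i$ if $p$ comes first in this order among the indices between $p$ and $i$ inclusive.

\begin{lem}\label{edges}
Let $1\le j\le m^2$.
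\begin{enumerate}
\item Let $i=\lceil j/m\rceil^*$. If $p\le i$ and $q\le i$ are ancestors of $i$ in the chains $a(u,s+j,\cdot)$ and $b(u,s,\cdot)$ respectively, then $a(u,s+j,p)$ and $b(u,s,q)$ span a bounded edge of the lift.
\item Let $i=\lceil j/m\rceil$. If $p\ge i$ and $q\ge i$ are ancestors of $i$ in the chains $a(u,s,\cdot)$ and $b(u+j,s,\cdot)$ respectively, then $a(u,s,p)$ and $b(u+j,s,q)$ span a bounded edge of the lift.
\end{enumerate}
\end{lem}

\begin{proof}
Call the two generators $g$ and $h$, with $g$ of type $a$. In both parts we use the functional $f$ of Lemma~\ref{face}, with $k(g)=1$ and $k(h)=2$.

(1) Take $c=(g_1,\ h_2,\ g_3+L/2,\ h_4+L/2)$. The conditions $p,q\le i$ mean that $mp^*,mq^*\ge j$, so $g_2<h_2$ and $h_1<g_1$. Thus Lemma~\ref{face} applies. A generator below $c$ lies in row $u$ and in a column from $s$ to $s+j$. By the first coordinate, it lies in column $s+j$ if it has type $a$. By the second, it lies in column $s$ if it has type $b$. So the generators below $c$ are the $a(u,s+j,p')$ with $p\le p'\le i$ and the $b(u,s,q')$ with $q\le q'\le i$.

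Let $e=a(u,s+j,p')$ with $p<p'\le i$, and consider the four terms of $f(\overline e)-f(\overline g)$. Since $p$ precedes $p'$, the first term is at least $-f_1t^{g_1}m\eta$, which has degree $-L/10$. The second term is positive, of degree $e_2-h_2\ge-2m^2>-L/10$. The last two terms have degree at most $-L/2$. So $f(\overline e)>1$. The generators of type $b$ are symmetric.

(2) Take $c=(g_1,\ h_2,\ h_3+L/2,\ g_4+L/2)$. Since $mp,mq\ge j$, we have $g_3<h_3$ and $h_4<g_4$, and Lemma~\ref{face} applies. A generator below $c$ lies in column $s$ and in a row from $u$ to $u+j$. By the fourth coordinate, it lies in row $u$ if it has type $a$. By the third, it lies in row $u+j$ if it has type $b$. So the generators below $c$ are the $a(u,s,p')$ with $i\le p'\le p$ and the $b(u+j,s,q')$ with $i\le q'\le q$.

Let $e=a(u,s,p')$ with $i\le p'<p$. Since $p$ precedes $p'$, the first term of $f(\overline e)-f(\overline g)$ is at least $f_1t^{g_1}\eta$. The other three terms have degree at most $-L/2$. So $f(\overline e)>1$, and the generators of type $b$ are again symmetric.
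\end{proof}

For the $i$th member of a chain, let $\ell\ge1$ be the number of ancestors $p\le i$, and let $r\ge1$ be the number of ancestors $p\ge i$. The following is a form of the usual counting bound for binary trees.

\begin{lem}\label{tree}
The average of $\ln(\ell r)$ over any chain is at least $2\ln\ln m-O(1)$.
\end{lem}

\begin{proof}
Insert $1,\dots,m$ into a binary search tree in the order of the chain. The ancestors of $i$ are the nodes on the path from the root to $i$, and this path takes $\ell-1$ steps to the right and $r-1$ steps to the left. So the number of indices with given $\ell$ and $r$ is at most
\[
\binom{\ell+r}{\ell}=\sum_j\binom\ell j\binom rj\le\sum_j\frac{(\ell r)^j}{j!^2}\le e^{2\sqrt{\ell r}}.
\]
With $\theta=(\frac14\ln m)^2$, at most $\theta^2\sqrt m$ indices have $\ell r\le\theta$. The average is therefore at least $(1-\theta^2/\sqrt m)\ln\theta$.
\end{proof}

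\begin{thm}\label{four}
$\rho_4(N)=\Theta(\log^2N)$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{upper}. For the lower bound, take any lift of the ideal above. A \textit{case} is a choice of one part of Lemma~\ref{edges} and of a triple $(u,s,j)$ for which both chains exist. The number $Q$ of cases lies between $M^2m^2$ and $2M^2m^2$.

Each case involves the $i$th members of two chains. It yields the product of their values of $\ell$ many edges in part (1), and the product of their values of $r$ many edges in part (2). Different cases involve different pairs of chains, so all these edges are distinct.

Each member of a chain with $m^2<u,s\le M-m^2$ is involved in exactly $m$ cases from each part. There are $2(M-2m^2)^2$ such chains. By Lemma~\ref{tree}, the average over all cases of the logarithm of the number of edges is at least
\[
\frac{m\cdot2(M-2m^2)^2\cdot m}{2M^2m^2}\,\big(2\ln\ln m-O(1)\big)=2\ln\ln m-O(1).
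\]
By the inequality of arithmetic and geometric means, the lift has $\Omega(Q\log^2m)$ bounded edges. Lemma~\ref{fewbetti} now gives $\lambda(I)/\beta(I)=\Omega(\log^2m)$, and we may take $m=\lfloor(N/3)^{1/7}\rfloor$.
\end{proof}

\section{Resolutions in five or more variables}\label{sec:five}

In five variables the layers in \eqref{layers} are no longer planar, and the cost of breaking ties becomes polynomial.

Let $m\ge1$ and $L=4m$, and put $J_0=\{1,\dots,m\}$ and $J_1=\{2m+1,\dots,3m\}$. Define the following points of $\ZZ^2$:
\begin{gather*}
\alpha_j=(Lj,-Lj),\qquad \delta_l=(l,m+1-l),\qquad \nu=(-4Lm,-4Lm),\\
\mu_0=(0,-L(m+1)),\qquad\mu_1=(2Lm,-L(3m+1)).
\end{gather*}
For $\epsilon\in\{0,1\}$, let \textit{block $\epsilon$} consist of $\mu_\epsilon$ and the points $\alpha_j$ and $\alpha_j+\delta_l$ with $j\in J_\epsilon$ and $1\le l\le m$. The point $\mu_\epsilon$ is strictly below the rest of its block, and $\nu\le\mu_\epsilon$. Every point of block $0$ has smaller first coordinate and larger second coordinate than every point of block $1$. The points $\alpha_j+\delta_l$ form an antichain.

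Let $I$ be the ideal with the following $4m+4m^2$ minimal generators in $\ZZ^2\times\ZZ^2\times\ZZ$, where $\epsilon\in\{0,1\}$, $j\in J_\epsilon$ and $1\le l\le m$:
\begin{align*}
a_j&=(\alpha_j,\ \nu,\ 1),& q_{j,l}&=(\alpha_j+\delta_l,\ \mu_\epsilon,\ 0),\\
b_j&=(\nu,\ \alpha_j,\ 1),& q'_{j,l}&=(\mu_{1-\epsilon},\ \alpha_j+\delta_l,\ 0).
\end{align*}

\begin{prop}\label{five}
We have $\beta(I)=O(m^2)$, and every lift of $I$ has at least $m^3$ bounded edges.
\end{prop}

\begin{proof}
The layers in \eqref{layers} are $I_0$ and $I_1/I_0$, so $\beta(I)\le2\beta(I_0)+\beta(I_1)$. The ideal $I_1$ is generated by the projections of the $4m$ points $a_j$ and $b_j$. So $\beta(I_1)=O(m^2)$ by Lemma~\ref{split}(1).

The generators of $I_0$ form four families, $q$ or $q'$ with $\epsilon=0$ or $1$. Each family varies in one of the two planes $\ZZ^2$ and is constant in the other. Within a family, only consecutive members form irredundant pairs. A pair from different families can be named $g,h$ so that, in the plane where the family of $g$ varies, $h$ lies in the other block. In this plane $h$ wins one coordinate against the whole family of $g$ and loses the other. The pair is redundant unless $g$ minimizes that other coordinate within its family. So there are $O(m^2)$ irredundant pairs, and $\beta(I_0)=O(m^2)$.

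Fix a lift. Let $j,j'\in J_\epsilon$, and write $g=a_j$ and $h=b_{j'}$. We claim that if $\overline h_5\le\overline g_5$, then $h$ and $q_{j,l}$ span a bounded edge for every $l$. Apply Lemma~\ref{face} with $k(q_{j,l})=1$, $k(h)=5$ and
\[
c=\big(\alpha_j+\delta_l+(0,\tfrac12),\ \ \alpha_{j'}+(\tfrac L2,\tfrac L2),\ \ 1\big).
\]
In either plane, no point of block $1-\epsilon$ is below $c$. It follows that the only generators below $c$ are $g$, $h$ and $q_{j,l}$. The first four terms of $f(\overline h)$ have degree at most $-L/2=-2m$, while $f_1\overline g_1$ has degree $-l\ge-m$. Hence
\[
f(\overline g)>f_1\overline g_1+f_5\overline h_5>f(\overline h)=1,
\]
which proves the claim.

In the same way, let $g=b_j$ and $h=a_{j'}$ with $j\in J_\epsilon$ and $j'\in J_{1-\epsilon}$. If $\overline h_5\le\overline g_5$, then $h$ and $q'_{j,l}$ span a bounded edge for every $l$.

Now consider the $m^4$ cyclic sequences $(a_{j_0},b_{j'_0},a_{j_1},b_{j'_1})$ with $j_\epsilon,j'_\epsilon\in J_\epsilon$. The lifted fifth coordinate cannot strictly increase all the way around a cycle. So each sequence has a cyclically consecutive pair $(g,h)$ with $\overline h_5\le\overline g_5$. A given pair occurs in $m^2$ sequences, so there are at least $m^2$ such pairs. Each gives $m$ edges, and these edges are all distinct.
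\end{proof}

\begin{thm}
For fixed $n\ge5$, we have $\rho_n(N)=\Omega(N^{\lfloor n/5\rfloor/2})$ and $\rho_n(N)=O(N^{\lfloor n/2\rfloor-1})$.
\end{thm}

\begin{proof}
If an ideal has $N$ generators, then its total Betti number is at least $N$. The bounded faces of a lift are faces of an $n$-polytope with $N+n$ vertices. By the Upper Bound Theorem there are $O(N^{\lfloor n/2\rfloor})$ of them. This gives the second estimate.

For the first, translate the ideal of Proposition~\ref{five} so that all exponents are at least $L$. Take the sum of $r=\lfloor n/5\rfloor$ copies of it in disjoint sets of variables. This ideal has $O(m^2)$ generators. The minimal resolution of its quotient ring is the tensor product of those of the copies, so its total Betti number is $O(m^{2r})$.

Fix a lift. In each copy, choose one of the at least $m^3$ pairs found in the proof of Proposition~\ref{five}. Concatenate their vectors $c$, putting $c_k=L$ for any unused variable, and apply Lemma~\ref{face} to the $2r$ chosen generators. The coordinates outside the copy of a generator $e$ contribute to $f(\overline e)$ only terms of degree at most $-L$. So the inequality $f(\overline g)>f(\overline h)$ holds in every copy as before, and the chosen generators are the vertices of a bounded face. This gives at least $m^{3r}$ faces, and the ratio is $\Omega(m^r)$.
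\end{proof}

\section{An example}\label{sec:ex}

The ideals of Section~\ref{sec:four} are large, but Corollary~\ref{minimal} already fails in four variables for five generators. Related examples appear in~\cite{FK}, and an ideal with six generators and no minimal polytopal resolution appears in~\cite{Bu}.

\begin{ex}
Let $I$ be generated by $(A,B,C,D,E)=(x^2,\ xw,\ yw,\ y^2,\ yz)$.
\end{ex}

\textit{Discussion:} Suppose that a polytopal complex $X$ supports the minimal resolution. The Scarf pairs $AB$, $BC$, $CD$, $DA$, $CE$ and $EA$ must be edges. The generators dividing $A\vee C$ are $A$, $B$ and $C$. If $AC$ were an edge, then $ABC$ would have to be a face with the same label, contradicting minimality. For the same reason $BD$ and $BE$ are not edges.

So the graphs of $X_{\le x^2y^2w}$ and $X_{\le x^2yzw}$ are the cycles $ABCD$ and $ABCE$, and both cycles must bound faces. But two distinct polygons in a polytopal complex cannot share three vertices. Hence no lift of $I$ is minimal. \qed

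\section{Further questions}\label{sec:future}

The main problem that we leave open is the exponent for five or more variables.

\begin{qn}
Our bounds place $\rho_5(N)$ between constant multiples of $N^{1/2}$ and $N$. What is its true order? What is the exponent of $\rho_n(N)$ for large $n$?
\end{qn}

In three variables a smallest lift is found by deleting edges and solving linear equations. In four variables a random order comes within a factor of $O(\log^2N)$.

\begin{qn}
How hard is it to decide whether an ideal in four variables has a minimal lift? Can $\lambda(I)$ be approximated within a constant factor in polynomial time?
\end{qn}

Develin and Yu also asked whether nonconvergent series give additional resolutions. Theorem~\ref{converse} shows that rational functions suffice in three variables. In general, convergent series suffice, by a standard transfer argument. Given a lift, choose an integer $C$ with $C^{-1}\le t^{-a_k}\overline a_k\le C$ for all $a$ and $k$. These inequalities and the signs of the minors form a semialgebraic system over $\QQ(t)$. The system therefore has a solution in the real closure of $\QQ(t)$, whose elements are convergent Puiseux series.

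Finally, our results concern the part of a lifted polytope which stays bounded when the orthant is added. The faces of tropical polytopes proposed in~\cite[Section 4]{DY} depend on the whole boundary, and we have not addressed the conjectures made there.

\begin{qn}
Is there an analogue of Theorem~\ref{converse} which describes the whole boundary of every lift of a tropical polytope in $\mathbb{TP}^3$?
\end{qn}

\end{document}
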